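\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\cDel}{\underline{\operatorname{Del}}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\RG}{R\Gamma}
\newcommand{\sE}{\mathcal{E}}

\begin{document}

\title{Full faithfulness of condensed Deligne-Getzler $\infty$-groupoids}
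\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Getzler's integration functor is fully faithful on profinite $L_\infty$ algebras over $\Q$, once its values are regarded as condensed anima, and we determine its image. This extends the Quillen-Sullivan equivalence beyond nilpotent spaces of finite type.
\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Quillen and Sullivan \cite{Qui,Sul,BG}, nilpotent rational homotopy types of finite type are known to be the same thing as certain $L_\infty$ algebras. The space attached to an $L_\infty$ algebra $L$ can be taken to be its Deligne-Getzler $\infty$-groupoid $\Del_\infty(L)$ \cite{Get}. This construction makes sense for inverse limits of nilpotent algebras, and Bandiera \cite{Ban} proved that on complete algebras it is compatible with homotopy limits and with mapping spaces out of an arbitrary simplicial set. One would like to know that it also loses no information: maps $\Del_\infty(L)\to\Del_\infty(L')$ should be the same as $L_\infty$ morphisms $L\to L'$. Taking $L'$ abelian, this requires the cohomology of $\Del_\infty(L)$ to be the continuous Chevalley-Eilenberg cohomology of $L$.

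As it stands, this is false. If $L$ is the completed free Lie algebra on two generators, then $\Del_\infty(L)$ is the Bousfield-Kan $\Q$-completion of $S^1\vee S^1$, and Ivanov and Mikhailov \cite{IM} showed that its second rational homology is uncountable. In the language of \cite{BK}, $S^1\vee S^1$ is $\Q$-bad. It is also $\Z$-bad \cite{Bou}, and Golub \cite{Gol} has recently shown that $S^1\vee X$ is $\Q$-bad for every connected $X$ which is not rationally acyclic. The known remedies change the object: one may keep the whole tower of nilpotent quotients in place of its limit \cite[Ch.~III]{BK}, or use the points with values in all $\Q$-algebras, as in To\"en's affine stacks \cite{Toe}.

In this paper we show that it is enough to keep the inverse limit topology on the sets of simplices of $\Del_\infty(L)$. This topology makes $\Del_\infty(L)$ a condensed anima in the sense of Clausen and Scholze \cite{CS1,CS2}. Let $L$ be any inverse limit of finite dimensional nilpotent $L_\infty$ algebras over $\Q$ concentrated in degrees $\leq0$. We prove in Theorem \ref{th:cohomology} that the cohomology of this condensed anima is the continuous Chevalley-Eilenberg cohomology of $L$. We deduce in Theorem \ref{th:main} that integration is an equivalence between such $L_\infty$ algebras and the pointed connected condensed anima which are local for rational cohomology, and we characterize the latter by their homotopy groups. In particular, rational completion becomes an idempotent localization on all connected spaces (Corollary \ref{cor:good}). The method also works integrally: by Theorem \ref{th:integral}, every finite connected complex is $R$-good in the condensed sense, for every subring $R\subset\Q$.

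The idea of using a topology on Sullivan's realization goes back to Brown and Szczarba \cite{BS}, in their work on real homotopy types. In the condensed setting, the inverse limit functor is known to be fully faithful on pro-$\pi$-finite spaces \cite{BH} (see also \cite[\S2]{HHL}), and Clausen \cite[\S3]{Cla} proved an analogous result for connected condensed anima with compact homotopy groups. Carmeli and Kaminski \cite{CK} describe the nilpotent local objects for a related localization, the one at solid homology. Our homotopy groups are neither compact nor nilpotent, and without compactness cohomology need not turn inverse limits into direct limits, even for abelian groups \cite[Theorem A]{BLH}.

Following Clausen and Scholze (see \cite[\S2.2]{BLH}), we exhaust a product of discrete sets by compact boxes, so that its cohomology becomes a derived limit over all boxes. The main new point is Theorem \ref{th:box}: in a pronilpotent group, the boxes can be chosen so that the part of the nerve which they span has the correct homology in all nilpotent quotients at once. The derived limit is then taken over a constant system. The passage from groups to $L_\infty$ algebras is an induction which alternates between universal covers and loop spaces.

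\section{Compact approximation of pronilpotent groups}

\subsection{Simplicial preliminaries}
In this section $R$ is a subring of $\Q$. A map of simplicial sets is an \emph{$R$-homology equivalence} if it is an isomorphism on $H_*(-;R)$. It is then an isomorphism on homology and cohomology with coefficients in any $R$-module. Given a map $E\to B$ and a simplex $\sigma:\Delta_d\to B$, we write $E_\sigma=\Delta_d\times_BE$.

\begin{lemma}\label{lem:fibrewise}
\begin{enumerate}
\item A map $E'\to E$ over $B$ is an $R$-homology equivalence if $E'_\sigma\to E_\sigma$ is one for every simplex $\sigma$ of $B$.
\item Let $E\to B$ be a finite composition of principal fibrations with connected fibres. If $B'\to B$ is an $R$-homology equivalence, so is $B'\times_BE\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the simplicial sets over $B$ along which $E'\to E$ pulls back to an $R$-homology equivalence. This class contains the simplices, and it is closed under disjoint unions, pushouts along monomorphisms and increasing unions. By induction on skeleta it contains $B$. For (2) we may assume there is a single principal fibration, and compare the Serre spectral sequences, whose coefficients are constant.
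\end{proof}

The next lemma says that a Rips complex of the integers stays contractible under a small twist.

\begin{lemma}\label{lem:rips}
Let $d\geq0$ and $r\geq1$ be integers. Let $b_{ij}$, $0\leq i\leq j\leq d$, be integers with $b_{ii}=0$ and $|b_{ij}|\leq r/3$. Let $T$ be the simplicial set whose $p$-simplices are the sequences $(i_0,z_0),\ldots,(i_p,z_p)$, with $0\leq i_0\leq\cdots\leq i_p\leq d$ and $z_s\in\Z$, such that
\[ |b_{i_si_t}+z_t-z_s|\leq r\qquad\text{for all } s\leq t. \]
Faces and degeneracies delete and repeat entries. Then $T$ is weakly contractible.
\end{lemma}

\begin{proof}
For a nonempty interval $J\subset\Z$, let $P(J)$ be the simplicial set of sequences in $J$ of diameter $\leq r$. We first check that $P(J)$ is weakly contractible. If $J$ has diameter $\leq r$, it is the nerve of a contractible groupoid. If $J=[a,b]$ is longer, then $P(J)$ is the union of $P([a,b-1])$ and $P([b-r,b])$ along $P([b-r,b-1])$, and we conclude by induction. Infinite intervals are increasing unions of finite ones.

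Let $T'\subset T$ consist of the simplices all of whose indices are $<d$. A simplex of $T$ is the concatenation of a front part in $T'$ and a back part $(d,w_0),\ldots,(d,w_q)$, one of which may be empty. Given a front part $\tau=((i_s,z_s))_s$, the possible nonempty back parts are exactly the simplices of $P(J_\tau)$, where
\[ J_\tau=\bigcap_s\,[\,z_s-b_{i_sd}-r,\ z_s-b_{i_sd}+r\,]. \]
Since $|z_s-z_t|\leq 4r/3$, the centres of these intervals are integers at mutual distance $\leq2r$. Hence $J_\tau$ is nonempty.

Let $T^{(p)}\subset T$ consist of the simplices whose front part is empty or lies in the $p$-skeleton of $T'$. Then $T^{(-1)}=P(\Z)$. Moreover, $T^{(p)}$ is obtained from $T^{(p-1)}$ by attaching the join $\Delta_p\star P(J_\tau)$ along $\partial\Delta_p\star P(J_\tau)$, for each nondegenerate $p$-simplex $\tau$ of $T'$. Both joins are weakly contractible because $P(J_\tau)$ is. So every inclusion $T^{(p-1)}\subset T^{(p)}$ is a weak equivalence.
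\end{proof}

\subsection{Triangular groups and bounded nerves}
Let $I$ be a partially ordered set in which every element has finitely many predecessors. A subset $F\subset I$ is \emph{closed} if it is finite and contains the predecessors of its elements. The closed subsets form a directed set whose union is $I$.

\begin{definition}
A \emph{triangular group} over $R$ is a group $G$ with underlying set $R^I$ and identity $0$, whose product has the form
\[ (xy)_\alpha=x_\alpha+y_\alpha+c_\alpha(x,y), \]
where $c_\alpha(x,y)$ depends only on the coordinates $x_\beta,y_\beta$ with $\beta<\alpha$.
\end{definition}

For $F$ closed, $G_F=R^F$ is a quotient group of $G$. We give $G_F$ the discrete topology and $G=\lim_FG_F$ the inverse limit topology. Notice that $c_\alpha(x,0)=c_\alpha(0,x)=0$. Hence, if $\alpha$ is maximal in $F$, the group $G_F$ is a central extension of $G_{F\setminus\alpha}$ by $R$.

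We write the $p$-simplices of the nerve $NG$ as families $(g_{st})_{0\leq s\leq t\leq p}$ with $g_{su}=g_{st}g_{tu}$.

\begin{definition}\label{def:box}
A \emph{box} in $G$ is a subset $D=\prod_\alpha D_\alpha$ with the following two properties.
\begin{enumerate}
\item $D_\alpha=Z_\alpha\cap[-r_\alpha,r_\alpha]$, where $Z_\alpha=\frac1{n_\alpha}\Z$ for a positive integer $n_\alpha$ invertible in $R$, and $r_\alpha\in Z_\alpha$ is positive.
\item For all $x,y\in\prod_{\beta<\alpha}D_\beta$ we have $c_\alpha(x,y)\in Z_\alpha$ and $|c_\alpha(x,y)|\leq r_\alpha/3$.
\end{enumerate}
The \emph{bounded nerve} $N^DG\subset NG$ consists of the simplices $(g_{st})$ with all $g_{st}\in D$. We define $N^DG_F\subset NG_F$ in the same way, using $\prod_{\alpha\in F}D_\alpha$.
\end{definition}

Each $N^DG_F$ is finite in every degree, so $N^DG=\lim_FN^DG_F$ is a simplicial profinite set.

\begin{lemma}\label{lem:cofinal}
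Every compact subset of $G$ is contained in a box. In particular, the boxes form a directed set under inclusion.
\end{lemma}

\begin{proof}
A compact set $C$ has finite image $C_\alpha$ in each coordinate. We choose $D_\alpha$ by recursion on the number of predecessors of $\alpha$. Once the $D_\beta$, $\beta<\alpha$, are chosen, $c_\alpha$ takes finitely many values in condition (2). Let $n_\alpha$ be the least common denominator of these values and of the elements of $C_\alpha$. It is invertible in $R$, and any large enough $r_\alpha$ will do. The last claim follows because boxes are compact.
\end{proof}

\begin{theorem}\label{th:box}
For every box $D$ and every closed $F$, the inclusion $N^DG_F\to NG_F$ is an $R$-homology equivalence.
\end{theorem}

\begin{proof}
We use induction on the cardinality of $F$, the case $F=\emptyset$ being trivial. Let $\alpha$ be maximal in $F$ and put $F'=F\setminus\alpha$. The map $NG_F\to NG_{F'}$ is a principal fibration with connected structure group $NR$. Factor the inclusion as
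\[ N^DG_F\longrightarrow N^DG_{F'}\times_{NG_{F'}}NG_F\longrightarrow NG_F. \]
The second arrow is an $R$-homology equivalence by induction and Lemma \ref{lem:fibrewise}(2). By Lemma \ref{lem:fibrewise}(1), it remains to examine the first arrow over a $d$-simplex $\sigma=(g_{ij})$ of $N^DG_{F'}$.

Put $b_{ij}=-c_\alpha(g_{0i},g_{ij})$. Then $b_{ii}=0$, $b_{ij}\in Z_\alpha$ and $|b_{ij}|\leq r_\alpha/3$. In $G_F=G_{F'}\times R$ we have $(g_{ij},b_{ij})=(g_{0i},0)^{-1}(g_{0j},0)$, so these elements form a simplex of $NG_F$ lifting $\sigma$. This lift gives an isomorphism $\Delta_d\times NR\cong(NG_F)_\sigma$. Explicitly, write a $p$-simplex of $NR$ as a sequence $(z_0,\ldots,z_p)$ in $R$ up to translation. Then $((i_s)_s,(z_s)_s)$ corresponds to the simplex with edges
\[ (g_{i_si_t},\ b_{i_si_t}+z_t-z_s). \]
This lies in $(N^DG_F)_\sigma$ if and only if $z_t-z_s\in Z_\alpha$ and $|b_{i_si_t}+z_t-z_s|\leq r_\alpha$ for all $s\leq t$.

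After rescaling $Z_\alpha$ to $\Z$, we see that $(N^DG_F)_\sigma$ is the quotient of the simplicial set $T$ of Lemma \ref{lem:rips} by the free action of $Z_\alpha$ by translations. As $T$ is weakly contractible, the inclusion $(N^DG_F)_\sigma\subset\Delta_d\times NZ_\alpha$ is a weak equivalence. Finally, $NZ_\alpha\to NR$ is an $R$-homology equivalence. Indeed, both groups are torsion free and locally cyclic, so they have no homology in degrees $\geq2$, and $Z_\alpha\otimes R\to R\otimes R=R$ is bijective because $n_\alpha$ is a unit.
\end{proof}

\begin{remark}
It is essential that the choice of $D_\alpha$ never forces us to enlarge the earlier $D_\beta$. This is why a single compact set works for all $F$, although the nilpotency class of $G_F$ is unbounded.
\end{remark}

\section{Condensed Deligne-Getzler $\infty$-groupoids}

\subsection{Condensed anima and their cochains}\label{subs:condensed}
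We recall what we need from \cite[Lectures I--III]{CS1} and \cite[Lecture XI]{CS2}, whose size conventions we adopt. An anima is an $\infty$-groupoid. A \emph{condensed anima} is a contravariant functor from extremally disconnected compact Hausdorff spaces $S$ to anima which takes finite disjoint unions to products. Limits, filtered colimits, geometric realizations, truncations and homotopy groups are computed separately for each $S$. In particular, Postnikov towers converge, and filtered colimits and realizations commute with base change. We call $Y$ \emph{connected} if every $Y(S)$ is. From now on limits, colimits and tensor products of anima, complexes and algebras are meant in the homotopical sense.

We write $C(S,T)$ for the set of continuous maps. A simplicial Hausdorff space $T_\bullet$ defines the condensed anima $|T_\bullet|:S\mapsto C(S,T_\bullet)$. Taking $T_\bullet$ discrete gives a fully faithful embedding of anima into condensed anima, preserving colimits and finite limits, which we omit from the notation. For a Hausdorff group $G$ we put $BG=|NG|$.

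Let $M$ be a discrete abelian group. We denote by $\RG(Y;M)$ the complex computing the cohomology of $Y$, so that $H^n(Y;M)=\pi_0\Map(Y,K(M,n))$. It turns colimits in $Y$ into limits, and it is the usual cochain complex when $Y$ is an anima. For a profinite set $T$ we have $\RG(T;M)=C(T,M)$ \cite[Lecture III]{CS1}. It follows that
\begin{equation}\label{eq:profinite}
\RG(T\times Y;M)\simeq\RG(Y;C(T,M)),
\end{equation}
with $C(T,M)$ discrete: both sides turn colimits in $Y$ into limits, and they agree when $Y$ is profinite. If $T$ is a cofiltered limit of finite sets $T_i$, then $C(T,M)=\colim_iC(T_i,M)$.

We say that a complex is \emph{in degrees $\geq k$} if its cohomology vanishes below degree $k$. This property is stable under limits. We shall repeatedly use that, for cosimplicial complexes in degrees $\geq0$, totalization commutes with filtered colimits.

\begin{proposition}\label{prop:groups}
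Let $G$ be a triangular group over $R\subset\Q$ and $M$ an $R$-module. Then $\colim_FH^*(G_F;M)\to H^*(BG;M)$ is an isomorphism.
\end{proposition}

\begin{proof}
A continuous map from a compact space to $N_pG$ has all its edges in a compact subset of $G$. So Lemma \ref{lem:cofinal} gives
\begin{equation}\label{eq:exhaust}
BG=\colim_D|N^DG|,
\end{equation}
and $\RG(BG;M)=\lim_D\RG(|N^DG|;M)$. For each box $D$ we have
\[ \RG(|N^DG|;M)=\Tot C(N^D_\bullet G,M)=\colim_F\RG(N^DG_F;M). \]
By Theorem \ref{th:box}, the map from $\colim_F\RG(NG_F;M)$ to this complex is an equivalence. These equivalences are compatible with the inclusions of boxes, and the boxes form a directed set, so they induce an equivalence to the limit.
\end{proof}

By an \emph{algebra} we mean an object of the $\infty$-category of unbounded commutative dg algebras over $\Q$. Differentials have degree $+1$. An algebra $A$ is \emph{connected} if $H^{<0}(A)=0$ and $H^0(A)=\Q$. For a condensed anima $Y$ and an algebra $A$ we put
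\[ \RG(Y)=\RG(Y;\Q)=\lim_{S\to Y}C(S,\Q),\qquad (\Spec A)(S)=\Map(A,C(S,\Q)). \]
The algebra $C(S,\Q)$ is a filtered colimit of finite powers of $\Q$. So if $A$ is compact, $\Spec A$ is the anima $\Map(A,\Q)$. In general $\Spec A$ is a small limit of such anima, formed in condensed anima. Writing $Y$ as a colimit of extremally disconnected spaces, we obtain the adjunction
\begin{equation}\label{eq:adjunction}
\Map(Y,\Spec A)\simeq\Map(A,\RG(Y)).
\end{equation}

\subsection{Profinite $L_\infty$ algebras}
Our conventions on $L_\infty$ algebras are those of \cite{Ban}, and the ground field is $\Q$. For $L$ nilpotent, $\Del_\infty(L)_n=\MC(C^*(\Delta_n;L))$ is the set of Maurer-Cartan cochains on the $n$-simplex.

\begin{definition}
A \emph{profinite $L_\infty$ algebra} $L$ is a cofiltered limit, along strict surjections, of finite dimensional nilpotent $L_\infty$ algebras concentrated in degrees $\leq0$. Its Chevalley-Eilenberg algebra is $\CE(L)=(\Lambda V,d)$, where $V=V^{\geq1}$ is the continuous dual of $L[1]$.
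\end{definition}

No bound is imposed on the dimension of $V$. The algebras $\CE(L)$ are exactly the Sullivan algebras, as one sees by passing to unions in \cite[Theorem 2.3]{Ber}. Thus $V$ has a well ordered homogeneous basis $(v_\alpha)_{\alpha\in I}$ such that $dv_\alpha$ involves only earlier elements. We give $I$ the partial order generated by: $\beta<\alpha$ if $v_\beta$ occurs in $dv_\alpha$. By K\"onig's lemma every element has finitely many predecessors. A closed subset $F$ generates a finitely generated Sullivan subalgebra $A_F=\CE(L_F)$ of $A=\CE(L)$, and we have $A=\colim_FA_F$ and $L=\lim_FL_F$.

Continuous $L_\infty$ morphisms $L\to L'$ are the same as maps of augmented dg algebras $\CE(L')\to\CE(L)$. Accordingly, the \emph{$\infty$-category of profinite $L_\infty$ algebras} has as mapping spaces those of augmented algebras, with the arrows reversed. Every connected algebra is equivalent to a minimal Sullivan algebra, since the usual construction \cite[\S\S12, 14]{FHT} uses only the conditions on cohomology. Hence $\CE$ is an anti-equivalence onto augmented connected algebras.

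The classical input of this paper is the following theorem of Sullivan \cite{Sul}; see \cite[\S\S8--10]{BG}.

\begin{theorem}\label{th:sullivan}
Let $A_F$ be a finitely generated Sullivan algebra. Then $X_F=\Map(A_F,\Q)$ is a connected nilpotent rational space of finite rational type, and $A_F\otimes M\to\RG(X_F;M)$ is an equivalence for every $\Q$-vector space $M$. For closed $F'\subset F$, the map $X_F\to X_{F'}$ is a finite composition of principal fibrations with fibres $K(\Q,n)$, $n\geq1$.
\end{theorem}

\begin{definition}
Let $L$ be a profinite $L_\infty$ algebra. We give the set $\Del_\infty(L)_n=\lim_F\Del_\infty(L_F)_n$ the topology of an inverse limit of discrete sets. The \emph{condensed Deligne-Getzler $\infty$-groupoid} of $L$ is the associated condensed anima
\[ \cDel_\infty(L):S\longmapsto C(S,\Del_\infty(L)_\bullet). \]
\end{definition}

Since $L^1=0$, each of these simplicial sets has a single vertex. So $\cDel_\infty(L)$ is pointed and connected. Its value on the point is the usual $\Del_\infty(L)$.

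\begin{proposition}\label{prop:spec}
There is an equivalence $\cDel_\infty(L)\simeq\Spec\CE(L)$, natural in continuous strict morphisms.
\end{proposition}

\begin{proof}
By \cite[Corollary 5.11]{Get} and \cite[\S2.1]{Ban}, there is a natural weak equivalence from $\Del_\infty(L_F)$ to the simplicial set $\Hom(A_F,\Omega^*(\Delta_\bullet))$, which models $\Map(A_F,\Q)$. As $A_F$ is compact, this proves the claim for $L_F$.

We have $\Spec\CE(L)=\lim_F\Spec A_F$. So it suffices to show that the strict limit of $F\mapsto C(S,\Del_\infty(L_F))$ is a homotopy limit, and for this that the diagram is Reedy fibrant. The strict limit of the $L_{F'}$ over the closed $F'\subsetneq F$ is $L_{F''}$, where $F''$ is the union of these $F'$. Thus the matching maps of $F\mapsto L_F$ are surjective. Now $\Del_\infty$ preserves limits and takes surjections to Kan fibrations \cite[\S2.1]{Ban}. The functor $C(S,-)$, being a filtered colimit of finite powers, preserves finite limits and Kan fibrations.
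\end{proof}

We use this equivalence to regard $\cDel_\infty$ as a functor on the $\infty$-category of profinite $L_\infty$ algebras.

\begin{remark}\label{rem:lie}
Suppose that $L$ is concentrated in degree $0$, and let $G=\exp(L)$ be $L$ with the Baker-Campbell-Hausdorff product. The value of $v_\alpha$ on a bracket depends only on the images of its arguments in the quotient Lie algebra indexed by the predecessors of $\alpha$. So in the coordinates $x_\alpha=v_\alpha(x)$ the group $G$ is triangular over $\Q$. Since $\Del_\infty(L_F)$ is naturally the nerve of $G_F$ \cite{Get}, we have $\cDel_\infty(L)=BG$, compatibly with the projections to the $BG_F$.
\end{remark}

\subsection{Cohomology of condensed Deligne-Getzler $\infty$-groupoids}
In this subsection we remove the finiteness hypothesis from Theorem \ref{th:sullivan}.

\begin{theorem}\label{th:cohomology}
For every connected algebra $A$ and every $\Q$-vector space $M$, the natural map $A\otimes M\to\RG(\Spec A;M)$ is an equivalence. In other words, for every profinite $L_\infty$ algebra $L$,
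\[ \CE(L)\otimes M\ \simeq\ \RG(\cDel_\infty(L);M). \]
\end{theorem}

\begin{proof}
Let $\sE(A,M)$ be the cofibre of this map. We prove by induction on $k$ that $\sE(A,M)$ is in degrees $\geq k$ for all connected $A$ and all $M$. This is clear for $k=-1$. Assume it for some $k$. Let $A=(\Lambda V,d)$ be a minimal Sullivan algebra, and put $X=\Spec A$ and $X_F=\Spec A_F$.

\emph{Step 1: if $V^1=0$, then $\sE(A,M)$ is in degrees $\geq k+1$.} Consider the cosimplicial algebra
\[ B^p=\Q\otimes_A\cdots\otimes_A\Q\qquad(p+1\text{ factors}), \]
and define $B_F^\bullet$ in the same way from $A_F$. The algebra $B_F^p$ is the $p$-th tensor power of $\Q\otimes_{A_F}\Q$. The latter has a Sullivan model whose generators are those of $A_F$ with degrees lowered by one, and these degrees are $\geq1$. Hence Theorem \ref{th:sullivan} applies to $B^p_F$, and $B^p=\colim_FB^p_F$ is connected.

The simplicial object $\Spec B^\bullet$ is the \v Cech nerve of the base point $*\to X$. Its realization is $X$, because $X$ is connected. Therefore
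\[ \RG(X;M)=\Tot\RG(\Spec B^\bullet;M). \]
The same holds for $X_F$, where by Theorem \ref{th:sullivan} it reads $A_F\otimes M=\Tot(B_F^\bullet\otimes M)$. Passing to the colimit over $F$ gives $A\otimes M=\Tot(B^\bullet\otimes M)$. We conclude that
\[ \sE(A,M)=\Tot\sE(B^\bullet,M). \]
The terms on the right are in degrees $\geq k$ by induction, and the zeroth term $\sE(\Q,M)$ vanishes. So the totalization is in degrees $\geq k+1$.

\emph{Step 2: the general case.} By minimality $dV^1\subset\Lambda^2V^1$, so $\Lambda V^1$ is a Sullivan subalgebra of $A$. By Remark \ref{rem:lie} we have $\Spec\Lambda V^1=BG$ for a triangular group $G$ over $\Q$. For $F$ closed, we write $G_F$ for the quotient of $G$ indexed by the generators of degree one in $F$. Put
\[ \widetilde A=A\otimes_{\Lambda V^1}\Q=\Lambda V^{\geq2}, \]
and define $\widetilde A_F$ in the same way. Then $\widetilde X=\Spec\widetilde A$ and $\widetilde X_F=\Spec\widetilde A_F$ are the fibres of $X\to BG$ and $X_F\to BG_F$, and Step 1 applies to $\widetilde A$.

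For a box $D\subset G$ we define
\[ X^D=X\times_{BG}|N^DG|,\qquad X_F^D=X_F\times_{BG_F}|N^DG_F|. \]
By \eqref{eq:exhaust} we have $X=\colim_DX^D$. As the boxes form a directed set, $\sE(A,M)$ is the limit over $D$ of the cofibres of the maps
\begin{equation}\label{eq:boxmap}
A\otimes M\longrightarrow\RG(X^D;M).
\end{equation}
It suffices to prove that each of these cofibres is in degrees $\geq k+1$.

The map $X_F^D\to X_F$ is a $\Q$-homology equivalence, by Theorem \ref{th:box}, Lemma \ref{lem:fibrewise}(2) and the last part of Theorem \ref{th:sullivan}. Hence \eqref{eq:boxmap} is identified with
\begin{equation}\label{eq:boxmap2}
\colim_F\RG(X_F^D;M)\longrightarrow\RG(X^D;M).
\end{equation}
Now $X^D$ is the realization of the simplicial object $X\times_{BG}N^D_\bullet G$. The map $N^D_pG\to BG$ factors through $N^D_0G=*$ by means of the zeroth vertex, so the $p$-th term of this object is $N_p^DG\times\widetilde X$. The same holds for $X^D_F$, compatibly with all projections. Thus \eqref{eq:boxmap2} is the totalization of a cosimplicial map whose $p$-th term is
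\[ \colim_F\RG(N^D_pG_F\times\widetilde X_F;M)\longrightarrow\RG(N^D_pG\times\widetilde X;M). \]
Put $M_p=C(N^D_pG,M)$. The sets $N^D_pG_F$ are finite, so by Theorem \ref{th:sullivan} the source is
\[ \colim_F\ \widetilde A_F\otimes C(N^D_pG_F,M)=\widetilde A\otimes M_p. \]
By \eqref{eq:profinite} the target is $\RG(\widetilde X;M_p)$, and the map between them is the natural one. Its cofibre is $\sE(\widetilde A,M_p)$, which is in degrees $\geq k+1$ by Step 1. The same is then true of the totalization, and the induction is complete.
\end{proof}

\section{Full faithfulness of condensed Deligne-Getzler $\infty$-groupoids}

\subsection{The equivalence}
We first describe the objects which will form the image of $\cDel_\infty$.

\begin{definition}
A map of condensed anima is a \emph{$\Q$-equivalence} if it is an isomorphism on $H^*(-;\Q)$. A condensed anima $Y$ is \emph{$\Q$-local} if $\Map(-,Y)$ takes $\Q$-equivalences to equivalences.
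\end{definition}

The $\Q$-local objects are closed under limits. They include the $K(\Q,n)$, and by \eqref{eq:adjunction} they include every $\Spec A$.

\begin{definition}
A condensed group $G$ is \emph{prounipotent} if it is isomorphic to $\exp(L)$ for a profinite $L_\infty$ algebra $L$ concentrated in degree $0$. A condensed $G$-module is \emph{prounipotent} if it is a cofiltered limit of discrete finite dimensional $\Q$-vector spaces, each having a finite filtration by $G$-stable subspaces with trivial action on the quotients.
\end{definition}

\begin{theorem}\label{th:main}
The functor $\cDel_\infty$ from the $\infty$-category of profinite $L_\infty$ algebras to that of pointed condensed anima is fully faithful. For a pointed connected condensed anima $Y$, the following are equivalent.
\begin{enumerate}
\item $Y\simeq\cDel_\infty(L)$ for some profinite $L_\infty$ algebra $L$.
\item The group $\pi_1Y$ is prounipotent, and each $\pi_nY$, $n\geq2$, is a prounipotent $\pi_1Y$-module.
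\item $Y$ is $\Q$-local.
\end{enumerate}
Without base points, $\Spec$ and $\RG$ are inverse anti-equivalences between all connected algebras and all connected $\Q$-local condensed anima.
\end{theorem}

\begin{proof}
For connected algebras $A$ and $A'$, the adjunction \eqref{eq:adjunction} and Theorem \ref{th:cohomology} give
\[ \Map(\Spec A,\Spec A')\simeq\Map(A',\RG(\Spec A))\simeq\Map(A',A). \]
So $\Spec$ is fully faithful on connected algebras. Since $\Spec\Q=*$, it is also fully faithful from augmented connected algebras to pointed condensed anima. This proves the first claim. The last claim will follow from the equivalence of (1) and (3).

(1)$\Rightarrow$(2). Write $Y=\Spec A$ with $A=(\Lambda V,d)$ minimal. Fix $S$ and $n\geq1$, and put $C=C(S,\Q)$. The algebra of cochains on the $n$-sphere with coefficients in $C$ is the trivial square zero extension $C\oplus C[-n]$. Hence pointed maps from the $n$-sphere to $Y(S)$ are derivations $A\to C[-n]$ along the augmentation. By minimality we obtain a bijection $(\pi_nY)(S)\cong\Hom(V^n,C)$, natural for the inclusions $A_F\subset A$. It follows that $\pi_nY\to\lim_F\pi_nX_F$ is an isomorphism. Since the $X_F$ are nilpotent rational spaces of finite rational type, with $\pi_1X_F=G_F$, this gives (2).

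(2)$\Rightarrow$(3). Put $G=\pi_1Y$. By Remark \ref{rem:lie} and Proposition \ref{prop:spec}, $\tau_{\leq1}Y=BG$ is $\Q$-local. For a $G$-module $W$, let $K_G(W,m)\to BG$ be the homotopy quotient of $K(W,m)$ by $G$. We have $Y=\lim_n\tau_{\leq n}Y$, and the $k$-invariants give
\[ \tau_{\leq n}Y\simeq\tau_{\leq n-1}Y\times_{K_G(\pi_nY,\,n+1)}BG. \]
So it suffices to show that $K_G(W,m)$ is $\Q$-local for $W$ prounipotent.

Suppose first that $W$ is finite dimensional, with a filtration as in the definition. If $W=0$, then $K_G(W,m)=BG$. Otherwise there is a nonzero subspace $W'$ with trivial action. Then $K_G(W,m)$ is the fibre of a map $K_G(W/W',m)\to K(W',m+1)$, and we conclude by induction on the dimension.

In general, write $W=\lim_jW_j$ with $W_j$ of this kind. We have $W_j(S)=\Hom(W_j^\vee,C(S,\Q))$. The derived limit of this system is $R\!\Hom_\Q(\colim_jW_j^\vee,C(S,\Q))$, which is concentrated in degree $0$. Hence $K(W,m)=\lim_jK(W_j,m)$. Comparing fibres over $BG$, we obtain $K_G(W,m)=\lim_jK_G(W_j,m)$, which is $\Q$-local.

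(3)$\Rightarrow$(1). For any connected $Y$, the algebra $A=\RG(Y)$ is connected. Let $\eta:Y\to\Spec A$ be the unit of the adjunction. The composition
\[ A\longrightarrow\RG(\Spec A)\xrightarrow{\ \eta^*\ }\RG(Y)=A \]
is the identity, and the first arrow is an equivalence by Theorem \ref{th:cohomology}. So $\eta$ is a $\Q$-equivalence. If $Y$ is $\Q$-local, $\eta$ is a $\Q$-equivalence between $\Q$-local objects, hence an equivalence.
\end{proof}

\begin{remark}
The theorem does not cover all the complete $L_\infty$ algebras of \cite{Ban}. The restriction to degrees $\leq0$ is unavoidable, since $\Del_\infty$ takes an abelian algebra concentrated in degree $2$ to a point. Finite dimensionality of the quotients $L_F$ is what allows a box to see all of $G_F$. We make no claim for infinite dimensional discrete quotients. There the abelian case already involves derived limits of the kind studied in \cite{BLH}.
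\end{remark}

\subsection{Bousfield-Kan completions}
We finally return to the bad spaces of the introduction. The last paragraph of the proof of Theorem \ref{th:main} shows that $Y\to\Spec\RG(Y)$ is a $\Q$-equivalence to a $\Q$-local object, for every connected $Y$. We record the case of an ordinary space.

\begin{corollary}\label{cor:good}
Let $X$ be any connected space, and let $L_X$ be the profinite $L_\infty$ algebra dual to its minimal Sullivan model. Then $X\to\cDel_\infty(L_X)$ is an isomorphism on rational cohomology, and it is the initial map from $X$ to a $\Q$-local condensed anima. If $X$ has finite rational type, the value of $\cDel_\infty(L_X)$ on the point is the Bousfield-Kan completion $\Q_\infty X$.
\end{corollary}

\begin{proof}
We have $\CE(L_X)\simeq\RG(X)$, so the first claims follow from the above and Proposition \ref{prop:spec}. The last one is \cite[Theorem 12.2]{BG}.
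\end{proof}

Now let $R$ be any subring of $\Q$. Let $\Phi$ be a finitely generated free group with lower central series $\Gamma_s\Phi$. Put $\Phi_s=\Phi/\Gamma_s\Phi$, and let $R\otimes\Phi_s$ be the $R$-localization of this nilpotent group. The $R$-completion of $\Phi$ is the topological group $\Phi^\wedge_R=\lim_sR\otimes\Phi_s$.

\begin{proposition}\label{prop:free}
For every $R$-module $M$, the map $H^*(B\Phi^\wedge_R;M)\to H^*(\Phi;M)$ is an isomorphism. In particular, $H^k(B\Phi_R^\wedge;M)=0$ for $k\geq2$.
\end{proposition}

\begin{proof}
The group $R\otimes\Phi_{s+1}$ is a central extension of $R\otimes\Phi_s$ by a free $R$-module of finite rank. Refine this tower to a tower of central extensions by $R$, and choose set theoretic sections preserving the identity. This exhibits $\Phi^\wedge_R$ as a triangular group. Since $\Phi_s\to R\otimes\Phi_s$ is an $R$-homology equivalence, Proposition \ref{prop:groups} gives
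\[ H^*(B\Phi^\wedge_R;M)=\colim_sH^*(\Phi_s;M). \]

It is classical that this colimit is $H^*(\Phi;M)$ (compare \cite[Ch.~IV]{BK} and \cite{BD}); we recall an argument. Degrees $0$ and $1$ are clear. Call a $\Phi_s$-module $W$ locally nilpotent if each element is killed by a power of the augmentation ideal. We claim that for such $W$ and $k\geq2$, every class in $H^k(\Phi_s;W)$ vanishes on some $\Phi_t$, $t\geq s$.

For $k=2$ we may assume that $W$ is finitely generated, since $\Phi_s$ is of type $FP_\infty$. The class then defines an extension of $\Phi_s$ by $W$ which is a nilpotent group. The map $\Phi\to\Phi_s$ lifts to this group, and the lift factors through some $\Phi_t$, as required. For $k>2$, embed $W$ in its injective hull $W'$. This is again locally nilpotent, by the Artin-Rees property of the augmentation ideal of $\Z\Phi_s$ (see \cite{BD}). The class is the image of a class in $H^{k-1}(\Phi_s;W'/W)$ under the connecting map, and we conclude by induction.
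\end{proof}

Let $X$ be a reduced simplicial set with finitely many simplices in each degree. Every finite connected complex has such a model. The Kan loop group $\mathbb{G}_\bullet X$ is free and finitely generated in each degree, and $X\simeq|B\mathbb{G}_\bullet X|$. We define the condensed anima
\[ \underline{R}_\infty X=\big|\,[p]\mapsto B(\mathbb{G}_pX)^\wedge_R\,\big|. \]
By \cite[Ch.~IV, \S4]{BK}, its value on the point is the Bousfield-Kan completion $R_\infty X$.

\begin{theorem}\label{th:integral}
For every such $X$, every subring $R\subset\Q$ and every $R$-module $M$, the completion map $X\to\underline R_\infty X$ is an isomorphism on $H^*(-;M)$.
\end{theorem}

\begin{proof}
The map $\RG(\underline R_\infty X;M)\to\RG(X;M)$ is the totalization of the maps
\[ \RG(B(\mathbb{G}_pX)^\wedge_R;M)\longrightarrow\RG(B\mathbb{G}_pX;M), \]
and these are equivalences by Proposition \ref{prop:free}.
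\end{proof}

\end{document}
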